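\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\pt}{\mathcal{PT}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\he}{\hat\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The nonlinear $\pt$ phase transition on a constant background:\\ exactly two states and a single fold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the stationary states, on a background at rest, of the defocusing nonlinear Schr\"odinger equation with a gain/loss term $i\epsilon W(x)$. The profile $W$ is any continuous, integrable, odd function that is positive for $x>0$. We prove that there are exactly two states below a critical amplitude $\epsilon_c$, one at $\epsilon_c$ and none above it. All are $\pt$-symmetric, and they form one analytic curve that joins the plane wave to the black soliton through a single nondegenerate fold. The threshold obeys the sharp bound $\epsilon_c\int_0^\infty W>\frac12[\sqrt6-\sqrt2\ln(2+\sqrt3)]$, and a comparison principle turns exact solutions into further bounds. If $W$ decays exponentially, the dark soliton has a real unstable eigenvalue for every $0<\epsilon<\epsilon_c$.
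\end{abstract}

\section{Introduction}

A Schr\"odinger operator with balanced gain and loss can have a real spectrum. Typically, it keeps this property until the gain/loss reaches a threshold, at which eigenvalues merge \cite{Bender}. Optics has provided both nonlinear models \cite{Musslimani} and experiments \cite{Ruter} for this $\pt$ phase transition; see the review \cite{KYZ}.

A nonlinear counterpart was discovered numerically by Achilleos et al.\ \cite{Achilleos}. In a trapped defocusing medium, the ground state and the dark soliton merge and disappear as the gain/loss grows. The same work gives a formal small-amplitude theory of the soliton's instability. Xu et al.\ \cite{Xu} removed the trap and used the hydrodynamic equations to construct purely imaginary potentials with exact solutions. For individual profiles they computed the two branches, their collision, and a real unstable eigenvalue of the soliton. For the potential $2i\epsilon\sech^2x\tanh x$ they placed the collision at $\epsilon=0.469$.

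Later work has concentrated on potentials with a real part, especially those of Wadati type, for which the stationary equation has an additional first integral. Exact solutions on a background were found in \cite{BZK,ZBK}, and turning points and unstable dips were computed in \cite{ZBK}. Recently, Ref.~\cite{CSH} studied the Wadati case by hydraulic asymptotics and numerical continuation. For real potentials, the analogous merger of two flows past an obstacle goes back to Hakim \cite{Hakim} (see also \cite{measure}), and black solitons in weak potentials are analyzed in \cite{PK}. To our knowledge, for the model of \cite{Xu} there has been no proof that the transition occurs, and no count of the stationary states.

Here we settle both questions for the nonlinear Schr\"odinger (NLS) equation
\begin{equation}
iu_t=-\tfrac12u_{xx}+|u|^2u+i\epsilon W(x)u,\qquad \epsilon>0,
\label{nls}
\end{equation}
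under the assumption
\begin{equation}
W \text{ is continuous, odd and integrable, and } W(x)>0\text{ for }x>0.
\tag{H}
\end{equation}
Neither smallness nor a special functional form is required. We show that the two branches seen in \cite{Xu} exist for every such profile, that they meet exactly once, and that there are no other states. In particular, asymmetric and multi-soliton states do not exist, although the latter do occur once a real potential is added \cite{Achilleos,ZBK}. We also bound the threshold and prove the instability of the entire soliton branch.

The paper is arranged as follows. Section 2 sets up the stationary problem, gives a family of exact solutions and states the results. Section 3 contains the proofs. Section 4 lists what remains open.

\section{Theoretical Setup}

We look for solutions $u=e^{-it}U(x)$; any other positive chemical potential reduces to this one by scaling. With $w=\epsilon W$,
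\begin{equation}
U''=2(|U|^2-1)U+2iwU,\qquad |U|\to1,\quad U'\to0\quad(x\to\pm\infty).
\label{stat}
\end{equation}
A solution of (\ref{stat}), taken modulo a constant phase, is called a \emph{state}. Introduce the density, its slope, the leftward current and an energy,
\[
n=|U|^2,\qquad S=n',\qquad J=-\operatorname{Im}(\bar UU'),\qquad E=|U'|^2-(1-n)^2 .
\]
With $f(n)=2(1-n)(1-3n)$, they satisfy
\begin{gather}
n''=2E+f(n),\qquad J'=-2wn,\qquad E'=-4wJ,\label{sys}\\
\tfrac14S^2+J^2=n\,[E+(1-n)^2].\label{con}
\end{gather}
A \emph{tail} is a solution of (\ref{sys}) on a half-line with $(n,S,J,E)\to(1,0,0,0)$ as $x\to+\infty$. It satisfies (\ref{con}), because the difference of the two sides is a first integral, and
\begin{equation}
J(x)=2\int_x^\infty wn,\qquad E(x)=4\int_x^\infty wJ .
\label{JE}
\end{equation}
If $n>0$, then $U=\sqrt n\exp(-i\int J/n)$ solves the differential equation in (\ref{stat}). The system (\ref{sys}) is invariant under $x\to-x$, $S\to-S$. Hence a tail on $[0,\infty)$ with $n>0$ and $S(0)=0$ extends by reflection to a state. We also use
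\begin{equation}
z=s+iv=\overline{U'/U},\qquad s=\frac{S}{2n},\qquad v=\frac Jn .
\label{zdef}
\end{equation}

Exact states follow from an inverse approach, in the spirit of \cite{Xu,ZBK}. Prescribe $n=1-(1-\nu)\sech^2x$ with $0<\nu<1$. Equations (\ref{sys}) and (\ref{con}) give successively $E=3\nu(1-\nu)\sech^4x$,
$J=\sqrt{\nu(1-\nu)(1+2n)}\,\sech^2x$, and $w=W_\nu$, where
\begin{equation}
W_\nu(x)=\frac{3\sqrt{\nu(1-\nu)}\;\sech^2x\tanh x}{\sqrt{3-2(1-\nu)\sech^2x}} .
\label{exact}
\end{equation}
These states interpolate between the black soliton and the plane wave, but the shape of the potential changes with $\nu$. Our main result is that the same interpolation takes place for every \emph{fixed} shape.

\begin{theorem}\label{T1}
Assume (H).
\begin{itemize}
\item[(i)] Every state satisfies $U(-x)=\bar U(x)$ for a suitable choice of phase. Its density obeys $0<n<1$, with $n'>0$ for $x>0$.
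\item[(ii)] For each $\nu\in(0,1)$ there is exactly one pair consisting of an amplitude $\epsilon=\he(\nu)>0$ and a state with $n(0)=\nu$. The function $\he$ is analytic and tends to $0$ at both endpoints. The density tends uniformly to $\tanh^2x$ as $\nu\to0$, and to $1$ as $\nu\to1$.
\item[(iii)] The function $\he$ has exactly one critical point $\nu_c$, and $\he''(\nu_c)<0$.
\end{itemize}
Thus, with $\epsilon_c=\he(\nu_c)$, there are exactly two states for $0<\epsilon<\epsilon_c$, one for $\epsilon=\epsilon_c$, and none for $\epsilon>\epsilon_c$.
\end{theorem}

We call the state with $\nu>\nu_c$ the \emph{ground state}, and the one with $\nu<\nu_c$ the \emph{dark soliton}.

\begin{theorem}\label{T2}
Let $g_*=\frac12[\sqrt6-\sqrt2\ln(2+\sqrt3)]=0.2935\ldots$. Under (H),
\begin{equation}
\frac{g_*}{\int_0^\infty W}<\epsilon_c\le\inf_{a>0}\frac{\sqrt{1+8a^2}}{4a\int_a^\infty W}.
\label{bounds}
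\end{equation}
The lower bound is sharp: for the profiles $L^{-1}W(x/L)$, the threshold tends to $g_*/\int_0^\infty W$ as $L\to\infty$. Moreover, if $W_1\le W_2$ on $x>0$ are two different profiles satisfying (H), then $\he(\nu;W_1)>\he(\nu;W_2)$ for all $\nu$.
\end{theorem}

\begin{theorem}\label{T3}
Assume (H) and $|W(x)|\le Ce^{-\alpha|x|}$ for some $\alpha>0$. For every $0<\epsilon<\epsilon_c$, the linearization of (\ref{nls}) about the dark soliton has a real eigenvalue $\lambda>0$ with an exponentially decaying eigenfunction.
\end{theorem}

\section{Analytical Results}

The plan is to show that every turning point of the solution curve bends the same way. This is a familiar route to exact multiplicity for scalar equations \cite{KLO}. Here the gain/loss couples the density nonlocally to itself through (\ref{JE}), and the required signs come from Lemmas \ref{Lvar}--\ref{Lfold} below.

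\subsection{Shape and symmetry of the states}

We first parametrize the tails. On $[a,\infty)$, the function $m=1-n$ solves
\[
m=m(a)e^{-2(x-a)}+G[6m^2+2E],\qquad E(x)=8\int_x^\infty w(x')\int_{x'}^\infty w\,(1-m)\;dx',
\]
where $G$ is the inverse of $4-d^2/dx^2$ with a Dirichlet condition at $a$. The right-hand side is a continuous polynomial in $(m,m(a),w)\in C_0\times\mathbb R\times L^1$. The implicit function theorem therefore gives the following.

\begin{lemma}\label{Ltail}
If $|1-n(a)|$ and $\|w\|_{L^1(a,\infty)}$ are small, there is a unique tail on $[a,\infty)$ that is uniformly close to $n=1$ and takes the value $n(a)$. It depends analytically on $n(a)$ and $w$. In particular,
\[
z(a)=Z\big(n(a),w(a+\cdot)\big),
\]
where $Z$ is analytic near $(1,0)$, independent of $a$, and $Z(n,0)=(1-n)/\sqrt n$.
\end{lemma}

The last formula is (\ref{con}) with $J=E=0$. The lemma applies to any given tail once $a$ is large. So the densities of two different tails, for the same $w$, differ at every sufficiently large $x$.

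\begin{proof}[Proof of Theorem \ref{T1}(i)]
By (\ref{JE}) and its mirror image, $J>0$ and $E>0$ on $\mathbb R$. Then $n>0$ by (\ref{con}). At a maximum with $n\ge1$ we would have $n''\ge2E>0$, so $n<1$.

\emph{A single dip.} Suppose $0\le x_1<x_2$ and $n(x_1)=n(x_2)=c$. Since $(cE-J^2)'=-4wJ(c-n)$, Eq.~(\ref{con}) gives
\begin{equation}
S(x_1)^2-S(x_2)^2=16\int_{x_1}^{x_2}wJ\,(c-n).
\label{sonin}
\end{equation}
Let $x_1\ge0$ be a critical point with $n''(x_1)\le0$, and put $c=n(x_1)$ and $d=n-c$. Write $f(n)-f(c)=k(x)d$ with $k$ continuous. For $x>x_1$,
\[
d''-kd=n''(x_1)+2[E(x)-E(x_1)]<0,\qquad d(x_1)=d'(x_1)=0 .
\]
By variation of constants, $d<0$ just to the right of $x_1$. If $x_2$ is the first return of $n$ to $c$, then (\ref{sonin}) gives $-S(x_2)^2>0$, which is absurd. The same argument applies on $x\le0$. So every critical point is a nondegenerate minimum, and there is exactly one, say $x_0$.

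\emph{Ordering of tails.} On the increasing part of a tail, let $x(\zeta)$ be the point where $n=\zeta$. Integrating (\ref{sys}) gives
\begin{equation}
\tfrac14S(x(\zeta))^2=\zeta(1-\zeta)^2-\int_\zeta^1E(x(\zeta'))\,d\zeta' .
\label{level}
\end{equation}
Consider two different tails that increase from the level $c$ to $1$ within $x\ge0$, labelled so that $n_1>n_2$ for large $x$. Suppose $x_1(\cdot)<x_2(\cdot)$ on $(\zeta,1)$. Then $n_1>n_2$ beyond $x_2(\zeta)$, and (\ref{JE}) gives, at every level in $(\zeta,1)$,
\[
E_1(x_1)>E_1(x_2)>E_2(x_2).
\]
By (\ref{level}), $S_1<S_2$ at all levels in $[\zeta,1)$. Hence the gap $x_2-x_1$ grows as the level decreases, and it never closes. We conclude that
\begin{equation}
x_1(c)<x_2(c),\qquad S_1(x_1(c))^2<S_2(x_2(c))^2 .
\label{order}
\end{equation}

\emph{Symmetry.} Suppose $x_0\ne0$. By reflection we may take $x_0>0$. Let $c=n(0)$, and let $b>x_0$ be the other point where $n=c$. The tails $n(-x)$ and $n(x)$ rise through the level $c$ at $0$ and at $b$, respectively. So (\ref{order}) gives $S(0)^2<S(b)^2$, whereas (\ref{sonin}) gives $S(0)^2>S(b)^2$. Therefore $x_0=0$. If $U(0)$ is chosen real, then $U'(0)$ is imaginary. Thus $U(x)$ and $\bar U(-x)$ have the same Cauchy data and coincide.
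\end{proof}

The proof also shows that $n''(0)>0$.

\subsection{Variations of a state}

Fix a state. By Lemma \ref{Ltail} and continuation to $x=0$, the nearby tails form an analytic family, parametrized by $w$ and by $\xi=n(a)$ for a large $a$. A \emph{variation} is a solution $(\varphi,\delta S,\delta J,\delta E)$, with $\varphi=\delta n$, of the linearization of (\ref{sys}) and (\ref{con}) at fixed $w$. The linearized constraint reads
\begin{equation}
\beta:=2J\,\delta J-n\,\delta E=\tfrac12(n''\varphi-S\,\delta S).
\label{beta}
\end{equation}
We use it to eliminate $\delta J$, and regard variations as vectors $(\varphi,\delta S,\delta E)$. Direct differentiation gives, for $x>0$,
\begin{equation}
\Big(\frac\varphi S\Big)'=-\frac{2\beta}{S^2},\qquad
\beta'=-4wJ\varphi-S\,\delta E,\qquad
\Big(\frac{\delta E}J\Big)'=-\frac{2w\beta}{J^2}.
\label{jacobi}
\end{equation}
Let $\Gamma$ be the variation obtained by differentiating the family in $\xi$. It tends to zero as $x\to\infty$.

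\begin{lemma}\label{Lvar}
(a) For $\Gamma$, the functions $\varphi,\delta J,\delta E,\beta$ are positive on $[0,\infty)$.

(b) For the variations with initial value $(0,0,1)$ or $(0,1,0)$ at $x=0$, we have $\varphi>0$, $\beta<0$ and $\beta'<0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
(a) By Lemma \ref{Ltail}, a zero of $\varphi$ at a point $x\ge a$ would force $\Gamma\equiv0$. Since $\varphi(a)=1$, we have $\varphi>0$ on $[a,\infty)$. Suppose $\varphi>0$ on $(x_1,\infty)$, with $x_1\ge0$. Integrating from infinity shows that $\delta J$, $\delta E$ and $\beta$ are positive on $[x_1,\infty)$. If $x_1>0$, then $\varphi(x_1)>0$ because $\varphi/S$ is decreasing. If $x_1=0$, then $\varphi(0)=2\beta(0)/n''(0)>0$.

(b) In both cases $\beta(0)=0$, and $\varphi>0$ and $\delta E>0$ for small $x>0$. In the second case this follows from $\delta J(0)=0$, $\delta J'=-2w\varphi$ and $\delta E'=-4w\,\delta J$. As long as these two signs hold, (\ref{jacobi}) shows that $\beta$ decreases and that $\varphi/S$ and $\delta E/J$ increase. So the signs persist.
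\end{proof}

Since $\varphi(0)>0$, we may use $\nu=n(0)$ instead of $\xi$ as the parameter. Define
\[
F(\nu,w)=s(0).
\]
The nearby states are exactly the zeros of this analytic function.

\begin{lemma}\label{Lmono}
Let $\omega\ge0$ be continuous, integrable and not identically zero on $(0,\infty)$. At any state, the derivative $\partial_\omega F$ of $F$ with respect to $w$ in the direction $\omega$ is negative.
\end{lemma}

\begin{proof}
First let $\omega$ have compact support. Let $\Gamma_1$ be the response to $\omega$ that vanishes for large $x$, and let $\Gamma_0$ be the variation with $\Gamma_0(0)=(0,0,1)$. The linear system for $(\varphi,\delta S,\delta E)$ has trace $-2wn/J=J'/J$, and $\Gamma_1$ solves it with the forcing $(0,0,-4\omega J)$. Hence $\Delta=\det(\Gamma,\Gamma_0,\Gamma_1)$ satisfies
\[
(\Delta/J)'=-4\omega M,\qquad M=\varphi\varphi_0'-\varphi_0\varphi'=\frac2S(\varphi_0\beta-\varphi\beta_0).
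\]
By Lemma \ref{Lvar}, $M>0$ for $x>0$. Also, $\Delta=0$ for large $x$, and $\Delta(0)=-(\varphi\,\delta S_1-\varphi_1\delta S)(0)$. Subtracting from $\Gamma_1$ the multiple of $\Gamma$ that keeps $n(0)$ fixed, we obtain
\[
\partial_\omega F=\frac{(\varphi\,\delta S_1-\varphi_1\delta S)(0)}{2\nu\varphi(0)}=-\frac{2J(0)}{\nu\varphi(0)}\int_0^\infty\omega M .
\]
The left side is continuous in $\omega\in L^1$. The formula therefore extends to general $\omega\ge0$ by monotone convergence.
\end{proof}

\subsection{The direction of the fold}

The next lemma is the central step.

\begin{lemma}\label{Lfold}
If $F_\nu=0$ at a state, then $F_{\nu\nu}<0$ there.
\end{lemma}

\begin{proof}
A dot will denote the \emph{inward} derivative $-d/dx$. From (\ref{stat}) and (\ref{zdef}),
\[
\dot z=z^2+2(1-n)+2iw,\qquad \dot n=-2sn .
\]
Let $\partial=(n/\varphi)\partial_\xi$. This is the derivative with respect to $\ln n$ along the family of tails, at fixed $x$; it is well defined by Lemma \ref{Lvar}(a). Put $y=y_1+iy_2=\partial z$. For any quantity $h$,
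\begin{equation}
(\partial h)^{\displaystyle\cdot}=\partial\dot h+2y_1\,\partial h,
\label{comm}
\end{equation}
and so
\begin{equation}
\dot y=2(z+y_1)y-2n .
\label{yeq}
\end{equation}
For large $x$ we have $z=Z(n,w(x+\cdot))$, and $(n,w(x+\cdot))\to(1,0)$. Lemma \ref{Ltail} then gives $y\to-1$ and $\partial y\to0$ as $x\to\infty$.

We use one elementary fact three times. If $h$ is bounded and $\dot h=-ah+b$ for large $x$, with $a\ge a_0>0$ and $b>0$, then
\begin{equation}
h(x)=\int_x^\infty e^{-\int_x^{x'}a}\,b(x')\,dx'>0 .
\label{fact}
\end{equation}

\emph{Step 1: $|y|^2>n$.} By (\ref{yeq}), $R=|y|^2-n$ satisfies $\dot R=4(s+y_1)R+6sn$. So $R>0$ for large $x$ by (\ref{fact}), and then on all of $[0,\infty)$. We may thus write $y=-re^{i\gamma}$, with $r^2>n$ and $\gamma(\infty)=0$. Equation (\ref{yeq}) becomes
\begin{equation}
\dot\gamma=2v-\frac{2n}r\sin\gamma,\qquad
\frac{\dot r}r=2s-2\Big(r-\frac nr\Big)\cos\gamma .
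\label{polar}
\end{equation}

\emph{Step 2: $0<\gamma<\pi$.} We have $\gamma>0$ for large $x$ by (\ref{fact}), and $\dot\gamma=2v>0$ at any zero of $\gamma$. So $\gamma>0$ throughout. Suppose $\gamma$ reaches $\pi$, and let $x_1\ge0$ be the largest point where it does. Then $y_2=\delta J/\varphi-v$ is negative on $(x_1,\infty)$ and zero at $x_1$. Since
\[
(\delta J/J)^{\displaystyle\cdot}=-2wn\varphi\,y_2/J^2>0\quad\text{on }(x_1,\infty),
\]
the ratio $\delta J/J$ is smaller there than its value $\varphi/n$ at $x_1$. From $\delta E=4\int_x^\infty w\,\delta J$ and (\ref{JE}) we get $\delta E<\varphi E/n$ at $x_1$, that is, $\partial E<E$. On the other hand, $E=n|z|^2-(1-n)^2$ and $y(x_1)=r$. Hence $\partial E-E=2nsr+1-n^2>0$ at $x_1$, a contradiction.

\emph{Step 3: $\gamma$ takes the value $\pi/2$ at most once.} Let $K=vr/n$. From (\ref{polar}) and $\dot v=2sv+2w$,
\[
\dot\gamma=\frac{2n}r(K-\sin\gamma),\qquad
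\frac{\dot K}K=6s+\frac{2w}v-2\Big(r-\frac nr\Big)\cos\gamma .
\]
Let $x_1$ be the largest point with $\gamma=\pi/2$, and suppose $x_1>0$. There $\dot\gamma\ge0$, so $K\ge1$. By Step 1, $\dot K>0$ whenever $x>0$ and $\pi/2\le\gamma<\pi$. Moving inward from $x_1$ and using Step 2, we therefore keep $K>1$ and $\dot\gamma>0$. Hence $\gamma>\pi/2$ on $[0,x_1)$.

\emph{Step 4: second derivatives.} We have $\nu F_\nu=y_1(0)=-r\cos\gamma$. If $F_\nu=0$, Steps 2 and 3 show that $\gamma(0)=\pi/2$ and that $0<\gamma<\pi/2$ for $x>0$. Define
\[
A=1-\partial\ln r,\qquad B=-\partial\gamma .
\]
Then $A\to1$ and $B\to0$ at infinity. Apply (\ref{comm}) to (\ref{polar}), using $\partial s=-r\cos\gamma$, $\partial v=-r\sin\gamma$ and $\partial(n/r)=nA/r$. The result is
\begin{align*}
\dot A&=6r\cos\gamma-\Big(4r+\frac{2n}r\Big)A\cos\gamma+2\Big(r-\frac nr\Big)B\sin\gamma,\\
\dot B&=2\Big(r+\frac{nA}r\Big)\sin\gamma-2\Big(r+\frac nr\Big)B\cos\gamma .
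\end{align*}
For large $x$ we have $A>0$, and $B>0$ by (\ref{fact}). If $B=0$ and $A\ge0$, then $\dot B>0$. If $A=0$ and $B>0$, then $\dot A>0$ by Step 1. So neither function can be the first to vanish as we move inward, and $B(0)>0$. Finally, at $x=0$,
\[
\nu^2F_{\nu\nu}=\partial(-r\cos\gamma)=-rB<0 . \qedhere
\]
\end{proof}

\subsection{The global bifurcation diagram}

We begin with the upper bound in (\ref{bounds}), which holds for every state. On $x\ge0$, regard $P=[(\sqrt n)']^2=S^2/(4n)$ as a function of $n$, and put $V(n)=\sqrt{2(1-n)}$. Equations (\ref{stat}) and (\ref{level}) give
\begin{equation}
\frac{dP}{dn}=v^2-V^2,\qquad P(\nu)=0,\qquad 0\le P\le(1-n)^2 .
\label{Peq}
\end{equation}
Fix $a>0$, write $n_a=n(a)$ and $v_a=v(a)$, and suppose $v_a^2>2$. Since $J$ decreases, for $\nu\le n\le n_a$ we have
\[
P\ge(n-\nu)\Big(\frac{n_a^2v_a^2}{n\nu}-2\Big)\ge(n-\nu)(v_a^2-2)\frac{n_a^2}{n\nu}.
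\]
Therefore
\[
a=\int_\nu^{n_a}\frac{dn}{2\sqrt{nP}}\le\frac{\sqrt{\nu(n_a-\nu)}}{n_a\sqrt{v_a^2-2}}\le\frac1{2\sqrt{v_a^2-2}} .
\]
So $v_a^2\le2+1/(4a^2)$ in all cases. Since $n$ increases, (\ref{JE}) gives $v_a\ge2\epsilon\int_a^\infty W$. This proves the bound on $\epsilon$.

\begin{proof}[Proof of Theorem \ref{T1}(ii) and (iii)]
Let $\mathcal S$ be the set of pairs $(\epsilon,\text{state})$ with $\epsilon>0$, with the topology of uniform convergence of $(n,S,J,E)$. Write $F(\nu,\epsilon)$ for $F(\nu,\epsilon W)$. By Lemma \ref{Lmono}, $F_\epsilon<0$. So $\mathcal S$ is locally an analytic graph over $\nu$.

Take a sequence in $\mathcal S$ with $\nu_k\to\nu\in[0,1]$. The amplitudes $\epsilon_k$ are bounded, so by (\ref{JE}) $J_k$ and $E_k$ are bounded and uniformly small at infinity. Along a subsequence, $\epsilon_k\to\epsilon$ and the solutions converge locally uniformly. The limit solves (\ref{sys})--(\ref{JE}), and $n$ is nondecreasing with $\nu\le n\le1$. There are three cases.
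\begin{itemize}
\item If $0<\nu<1$, letting $x\to\infty$ in (\ref{con}) gives $n(\infty)=1$. The convergence is then uniform, by monotonicity and (\ref{con}). Also $\epsilon>0$, since otherwise (\ref{con}) at $x=0$ gives $\nu(1-\nu)^2=0$.
\item If $\nu=1$, then $n\equiv1$. Hence $E\equiv0$ and $\epsilon=0$.
\item If $\nu=0$, then $J(0)=0$ by (\ref{con}), while $n''(0)\ge2$. So $\epsilon=0$ by (\ref{JE}), and $n=\tanh^2x$. The convergence is again uniform.
\end{itemize}
By the first case, the map $\mathcal S\to(0,1)$ is a proper local homeomorphism. The number of points of $\mathcal S$ over $\nu$ is therefore finite and constant.

We count these points near $\nu=1$. By the second case, all of them are covered by Lemma \ref{Ltail} with $a=0$. There $F(\nu,0)=(1-\nu)/\sqrt\nu$, so the zeros of $F$ near $(1,0)$ form an analytic curve $\nu=\nu(\epsilon)$ with $\nu(0)=1$. For small $\epsilon>0$ these zeros are states, so $\nu(\epsilon)<1$ by part (i). A nonconstant analytic function is strictly monotone for small $\epsilon>0$. The count is thus one, which proves (ii).

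Finally,
\begin{equation}
\he'=-F_\nu/F_\epsilon ,
\label{slope}
\end{equation}
and at a critical point $\he''=-F_{\nu\nu}/F_\epsilon<0$ by Lemmas \ref{Lmono} and \ref{Lfold}. The function $\he$ is positive and vanishes at both ends, and all its critical points are nondegenerate maxima. So it has exactly one.
\end{proof}

\subsection{The critical amplitude}

\begin{proof}[Proof of Theorem \ref{T2}]
The upper bound was proved above. For the comparison, apply Theorem \ref{T1} to $(1-\tau)W_1+\tau W_2$, with $0\le\tau\le1$. Implicit differentiation and Lemma \ref{Lmono} give $\partial_\tau\he<0$.

For the lower bound, take the state with $\nu=2/3$. Integration by parts gives
\[
2\epsilon\int_0^\infty W=-\int_0^\infty\frac{J'}n\,dx=v(0)-\int_{2/3}^1\frac vn\,dn .
\]
Since $n''(0)>0$, we have $v(0)>V(2/3)$. Also $v-V\le(v^2-V^2)/(2V)$. By (\ref{Peq}),
\[
\int_{2/3}^1\frac{v-V}n\,dn\le\int_{2/3}^1\frac{P_n}{2nV}\,dn=\int_{2/3}^1\frac{P\,(nV)_n}{2(nV)^2}\,dn\le0,
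\]
because the boundary terms vanish and $nV$ decreases on $[2/3,1]$. Hence
\[
2\he(2/3)\int_0^\infty W>V(2/3)-\int_{2/3}^1\frac Vn\,dn=\sqrt6-\sqrt2\ln(2+\sqrt3)=2g_* .
\]

For sharpness, fix $\epsilon$ and suppose that states exist for $L^{-1}W(x/L)$ along a sequence $L\to\infty$. Use the variable $X=x/L$. By Helly's theorem, a subsequence of the monotone densities converges pointwise to a nondecreasing function $n(X)$. Then $J$ and $E$ converge too, and (\ref{JE}) holds in the limit with $w=\epsilon W(X)$.

The first equation of (\ref{sys}), taken in distributions, gives $2E+f(n)=0$ almost everywhere. In particular $n\ge1/3$, so $J$ is strictly decreasing. By (\ref{level}), $0\le S\le2$, so $\int_0^\infty S^2\,dX\le2/L$. Thus (\ref{con}) yields $J=nV(n)$ almost everywhere.

The function $nV$ increases on $[0,2/3]$, while $n$ is nondecreasing and $J$ decreases. This forces $n\ge2/3$ for $X>0$. So $n=\mathcal N(J)$ almost everywhere, where $\mathcal N$ is the inverse of $nV$ on $[2/3,1]$. From $J'=-2\epsilon W\mathcal N(J)$ we obtain
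\[
2\epsilon\int_0^\infty W=\int_0^{J(0)}\frac{dJ}{\mathcal N(J)}\le-\int_{2/3}^1\frac{(nV)_n}n\,dn=2g_* .
\]
States exist for all $0<\epsilon\le\epsilon_c$, so this proves the stated limit.
\end{proof}

At $n=2/3$ the hydraulic velocity $V$ equals the sound speed $\sqrt n$. So $g_*$ is the gain needed to drive a slowly varying flow to the sonic point, a mechanism familiar from \cite{Hakim,CSH}. The theorem shows that the transition never occurs before this gain is reached, whatever the width of the profile.

The comparison principle also makes each exact state informative about other potentials. Take $W=2\sech^2x\tanh x$, the profile studied in \cite{Xu}. By (\ref{exact}), $c_-W\le W_\nu\le c_+W$ on $x>0$, where
\[
c_-=\tfrac{\sqrt3}2\sqrt{\nu(1-\nu)},\qquad c_+=\tfrac32\sqrt{\frac{\nu(1-\nu)}{1+2\nu}} .
\]
Since $\he(\nu;W_\nu)=1$, we get $c_-<\he(\nu;W)<c_+$ along the whole curve. Maximizing over $\nu$ gives
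\[
0.433\ldots=\frac{\sqrt3}4<\epsilon_c<\frac{3(\sqrt3-1)}4=0.549\ldots
\]
The numerical value $0.469$ of \cite{Xu}, for which the chemical potential is not specified, lies in this interval.

\subsection{Instability of the dark soliton}

We compare the signs of an Evans function at small and large $\lambda$, following \cite{PW,GZ}.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\nu\in(0,1]$, where $\nu=1$ stands for $\epsilon=0$ and $U=1$. Substitute $u=e^{-it}U[1+e^{\lambda t}(p+iq)]$, with $\lambda,p,q$ real, and linearize:
\begin{equation}
p''+2sp'+2vq'-4np=2\lambda q,\qquad q''+2sq'-2vp'=-2\lambda p .
\label{ev}
\end{equation}
We treat this as a first-order system for $Y=(p,p',q',q)$.

\emph{The Evans function.} By (\ref{JE}), $J$ and $E$ are $O(e^{-\alpha|x|})$. Where $m=1-n\le1/3$ we have $m''\ge2m-2E$, so $m$ decays exponentially by comparison. So does $S$, by (\ref{con}). These estimates are locally uniform in $\nu$.

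We can therefore use the conjugation lemma \cite{MZ}. It states that if the matrix of a linear system converges exponentially as $x\to\infty$, locally uniformly in the parameters, then near each parameter value an invertible change of variables $I+O(e^{-\theta x})$, $\theta>0$, reduces the system to its constant limit. The change of variables inherits the dependence on the parameters: here it is analytic in $\lambda$, continuous in $\nu$, and real for real $\lambda$.

The limiting exponents solve $k^2(k^2-4)+4\lambda^2=0$. For $\lambda>0$, two lie in each open half-plane. For small $\lambda$ they are $\pm k_f$ and $\pm k_s$, where $k_f=2+O(\lambda^2)$ and $k_s=\lambda+O(\lambda^3)$ are analytic. The slow modes are
\[
q=e^{\mp k_sx},\qquad p=-\frac{k_s^2}{2\lambda}\,q .
\]
The solutions decaying at $\pm\infty$ thus define two planes at $x=0$, which extend continuously to $(\lambda,\nu)\in[0,\infty)\times(0,1]$. This set is convex, so we can choose continuous bases of the planes. Let $D(\lambda,\nu)$ be the determinant of the four basis vectors. Its zeros with $\lambda>0$ are eigenvalues. There are none for $\nu=1$, and we normalize so that $D(\lambda,1)>0$ for $\lambda>0$.

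\emph{Large $\lambda$.} For a decaying solution, $\psi=U(p+iq)$ satisfies
\[
\lambda\|\psi\|_2^2=\int w|\psi|^2+\operatorname{Im}\int U^2\bar\psi^2\le(\epsilon_c\|W\|_\infty+1)\|\psi\|_2^2 .
\]
By continuity in $\nu$, it follows that $D>0$ whenever $\lambda>\epsilon_c\|W\|_\infty+1$.

\emph{Small $\lambda$.} At $\lambda=0$, the vector $\mathbf y=(p,p',q')$ obeys a closed system. It is invariant under $\mathbf y(x)\mapsto\mathcal R\mathbf y(-x)$, where $\mathcal R=\operatorname{diag}(1,-1,1)$. Its solutions are variations in the sense of Section 3.2, with $\varphi=2np$, $\delta s=p'$ and $\delta v=-q'$. Those tending to zero at $+\infty$ form a line, which is spanned by $\Gamma$. By Lemma \ref{Lvar}(a) we can normalize such a solution $\mathbf y^f$ so that
\[
\mathbf y^f(0)=(1,\,2\nu F_\nu,\,c)
\]
for some real $c$.

Near $\lambda=0$, use the fast and slow solutions $Y^f_\pm$ and $Y^s_\pm$ as bases. At $\lambda=0$, the first three components of $Y^f_\pm(0)$ are $\mathbf y^f(0)$ and $\mathcal R\mathbf y^f(0)$. After adding multiples of the fast solutions, we may assume that both slow solutions equal the phase mode $(0,0,0,1)$ at $\lambda=0$.

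Let $\mathbf y_\pm$ be the first three components of $\partial_\lambda Y^s_\pm$ at $\lambda=0$. They solve the same reflection-invariant inhomogeneous system, and $\mathbf y_\pm\to(-\frac12,0,\mp1)$ as $x\to\pm\infty$. Hence
\[
N(x)=\tfrac12[\mathcal R\mathbf y_-(-x)-\mathbf y_+(x)]
\]
solves the homogeneous system and tends to $(0,0,1)$ as $x\to+\infty$. Subtracting one slow column from the other, we find at $x=0$
\[
\det(Y^f_+,Y^f_-,Y^s_+,Y^s_-)=\lambda\det(\mathbf y^f,\mathcal R\mathbf y^f,\mathbf y_+-\mathbf y_-)+O(\lambda^2)=8\lambda\,\nu F_\nu\,T+O(\lambda^2),
\]
where $T=N_3(0)-cN_1(0)$. Adding a multiple of $\mathbf y^f$ to $N$ does not change $T$, so $T$ is a well-defined continuous function of $\nu$.

We claim that $T\ne0$. For $\nu=1$ we have $T=1$. If $T=0$ for some $\nu<1$, then $N-N_1(0)\mathbf y^f$ is a nontrivial variation with $\varphi(0)=\delta J(0)=0$. By (\ref{beta}), also $\delta E(0)=0$. Lemma \ref{Lvar}(b) shows that $|\beta|$ is strictly increasing. However, $\delta J$ is bounded while $J\to0$ and $\delta E\to0$, so $\beta\to0$. This is a contradiction.

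The change from the global bases to the local ones has a continuous, nonzero determinant at $\lambda=0$. So $\lim_{\lambda\downarrow0}D/\lambda$ equals $F_\nu$ times a function of constant sign on $(0,1]$. At $\nu=1$ we have $F_\nu=-1$ and $D>0$, so this sign is negative. On the dark soliton branch $\he'>0$, and hence $F_\nu>0$ by (\ref{slope}). There $D$ is negative for small $\lambda>0$ and positive for large $\lambda$, so it has a positive zero.
\end{proof}

\section{Conclusions and Future Challenges}

For every profile satisfying (H), the stationary states of (\ref{nls}) on a background at rest form one curve with a single fold. The nonlinear $\pt$ phase transition, observed numerically in \cite{Xu} for particular potentials, is thus a property of this whole class, and no state survives beyond it. The threshold decreases when the profile increases, and it has a sharp lower bound in terms of the total gain. For exponentially decaying profiles, the dark soliton is linearly unstable all the way to the fold.

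Several questions remain. We have not proved that the ground state is stable, nor that the unstable eigenvalue of the soliton is unique; the sign argument above cannot exclude complex eigenvalues or additional pairs of real ones. Our results also do not cover states with a current at infinity, which include the exact $k=2$ dark solitons of \cite{Xu} and the through-flows of \cite{ZBK}. Finally, the positivity of $W$ on the half-line is used throughout. It would be interesting to relate the number of folds to the number of sign changes of a more general gain/loss profile.

\begin{thebibliography}{99}
\bibitem{Bender} C.M. Bender and S. Boettcher, Phys. Rev. Lett. \textbf{80}, 5243 (1998).
\bibitem{Musslimani} Z.H. Musslimani, K.G. Makris, R. El-Ganainy and D.N. Christodoulides, Phys. Rev. Lett. \textbf{100}, 030402 (2008).
\bibitem{Ruter} C.E. R\"uter et al., Nature Phys. \textbf{6}, 192 (2010).
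\bibitem{KYZ} V.V. Konotop, J. Yang and D.A. Zezyulin, Rev. Mod. Phys. \textbf{88}, 035002 (2016).
\bibitem{Achilleos} V. Achilleos, P.G. Kevrekidis, D.J. Frantzeskakis and R. Carretero-Gonz\'alez, Phys. Rev. A \textbf{86}, 013808 (2012); arXiv:1202.1310.
\bibitem{Xu} H. Xu, P.G. Kevrekidis, Q. Zhou, D.J. Frantzeskakis, V. Achilleos and R. Carretero-Gonz\'alez, \emph{Nonlinear $\pt$-symmetric models bearing exact solutions}, arXiv:1310.7635.
\bibitem{BZK} I.V. Barashenkov, D.A. Zezyulin and V.V. Konotop, \emph{Exactly solvable Wadati potentials in the $\pt$-symmetric Gross--Pitaevskii equation}, arXiv:1511.06633.
\bibitem{ZBK} D.A. Zezyulin, I.V. Barashenkov and V.V. Konotop, \emph{Stationary through-flows in a Bose--Einstein condensate with a $\pt$-symmetric impurity}, arXiv:1612.05069.
\bibitem{CSH} S. Chandramouli, P. Sprenger and M.A. Hoefer, \emph{Homoclinic and heteroclinic solutions of the nonlinear Schr\"odinger equation with a localized Wadati potential}, arXiv:2604.08794.
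\bibitem{Hakim} V. Hakim, Phys. Rev. E \textbf{55}, 2835 (1997).
\bibitem{measure} \emph{Critical velocities for the 1D Gross--Pitaevskii equation with a traveling measure potential}, arXiv:2612.21901.
\bibitem{PK} D.E. Pelinovsky and P.G. Kevrekidis, \emph{Dark solitons in external potentials}, Z. Angew. Math. Phys. \textbf{59}, 559 (2008).
\bibitem{KLO} P. Korman, Y. Li and T. Ouyang, Proc. Roy. Soc. Edinburgh A \textbf{126}, 599 (1996).
\bibitem{PW} R.L. Pego and M.I. Weinstein, Phil. Trans. R. Soc. Lond. A \textbf{340}, 47 (1992).
\bibitem{GZ} R.A. Gardner and K. Zumbrun, Comm. Pure Appl. Math. \textbf{51}, 797 (1998).
\bibitem{MZ} G. M\'etivier and K. Zumbrun, Mem. Amer. Math. Soc. \textbf{175}, no. 826 (2005).
\end{thebibliography}

\end{document}
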